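\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rs}{{\textstyle\sum^{\pm}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

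\title[Universality of the Casimir energy]{Universality of the Casimir energy for interacting scalar and electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a self-interacting massless quantum field on $\Z^d$, $d\geq2$, in the presence of several Lipschitz obstacles of size $L$. The interaction is an even, uniformly convex function of the field gradient with bounded second derivative, and it need not be small. We prove that $L$ times the ground state interaction energy of the obstacles converges to the relative trace of \cite{HSW} and \cite{HS}, with Dirichlet, Neumann or transmission boundary conditions.

We prove the same for nonlinear lattice electrodynamics with perfect conductors or nonlinear dielectric bodies. In all cases the microscopic interaction enters the limit only through one renormalised wave speed for each material.
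\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview.}
The Casimir energy is the part of the ground state energy of a quantum field that depends on the relative position of obstacles \cite{Casimir}. A linear field with spatial operator $\mathcal L$ is a collection of harmonic oscillators, and its ground state energy is formally $\frac12\tr\mathcal L^{1/2}$. This becomes finite once the vacuum and the separate obstacles are subtracted. For Dirichlet obstacles, Hanisch, Strohmaier and Waters \cite{HSW} proved that the resulting relative operator is trace class, and computed its trace from a determinant of boundary layer operators. Perfect conductors were treated in \cite{SW}, and Neumann and transmission conditions by Hofmann and Strohmaier \cite{HS}. These theorems, together with the comparison with the stress tensor in \cite{FS}, give a rigorous form to the formulas of \cite{Lifshitz,EGJK,KK}.

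They all assume that the field is linear. Sound in a crystal and light in a medium are not, and for an interacting field the ground state energy is no longer a sum of frequencies. The formulas are nevertheless applied to such fields. The reason is the expectation of \emph{universality}: on large scales the interaction should only renormalise the wave speed. In one space dimension this is the basis of the finite size formulas of \cite{Luscher,BCN,Affleck}. For obstacles and nonlinear media it has been studied in perturbation theory, see for example \cite{BRW,KAS,FO,SK}.\\

Rigorous results are scarce. Giuliani and Mastropietro \cite{GM} proved universality of the finite size correction to the free energy for weak perturbations of the planar Ising model. For classical gradient fields with convex interaction, the Gaussian scaling limit of the \emph{field} is known from \cite{NS,GOS}, and in bounded planar domains from \cite{Miller}; see \cite{BCS} for recent work on non-convex interactions. A limit theorem for the field does not determine the Casimir energy. A single obstacle of size $L$ can change the ground state energy by an amount of order $L^d$, with a non-universal coefficient. The Casimir energy is of order $L^{-1}$.\\

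In the present paper we prove universality of the Casimir energy for a class of interacting quantum Hamiltonians, without a small parameter and for obstacles of general shape. It covers scalar fields with Dirichlet, Neumann and transmission obstacles, and the electromagnetic field with conductors and dielectrics. We know of no earlier derivation of these relative trace formulas from a self-interacting quantum field.

The proof separates the obstacles by a shell, inside which we give a mass to the averages of the field over cubes of side $\delta L$. The main estimate, Proposition \ref{prop:screen}, says that this reduces their interaction energy to $O(L^{-1}e^{-1/(C\delta)})$, uniformly in $L$. The mass term has a rank that does not grow with $L$. The energy needed to switch it on is therefore determined by finitely many macroscopic variances, and we compute these by homogenisation.

Several of the tools are borrowed. Mass terms for block averages come from the block spin renormalisation group \cite{GK}, and the decay argument in Lemma \ref{lem:decay} is of the type used in \cite{MP}. The coupling of Langevin dynamics is due to Funaki and Spohn \cite{FSp}. The link between variances and homogenisation is that of \cite{NS,GOS}, and we use the oscillating test functions of Murat and Tartar \cite{MT}.

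Our hypotheses exclude non-convex interactions and interactions of quartic growth. We obtain no rate of convergence.

\subsection{Setting and main results.}
Let $\Omega_1,\dots,\Omega_M\subset\R^d$, $d\geq2$, be bounded connected Lipschitz domains with disjoint closures. We assume that the complement of the union of their closures is connected. Fix $0<\alpha\leq1\leq\Lambda$. A \emph{potential} is a function $V\in C^2(\R)$ with
\[
V(-t)=V(t),\qquad V(0)=0,\qquad \alpha\leq V''\leq\Lambda .
\]
Examples, for suitable $\alpha$ and $\Lambda$, are $\frac12t^2+z(\sqrt{1+t^2}-1)$ with $z>0$ and $\frac12t^2+z(1-\cos t)$ with $|z|<1$.

We work on the part of $\Z^d$ in the box $[-\ell L,\ell L]^d$, where $L$ and $\ell$ are large and $\ell L$ is an integer. The scalar field is a real function $q$ on the vertices that vanishes on the boundary of the box. Its Hamiltonian is
\begin{align}\label{eq:H}
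H=-\frac12\sum_x\frac{\partial^2}{\partial q_x^2}+\sum_{\text{edges }xy}V_0(q_y-q_x)
\end{align}
with a potential $V_0$. Let $\Gamma_j$ be the union of the closed lattice cubes that meet $L\Omega_j$. Each obstacle has one of four types, and inserting it changes \eqref{eq:H} as follows.
\begin{enumerate}
\item[(D)] The field is set to zero on $\Gamma_j$.
\item[(N)] The vertices of $\Gamma_j$, and any that $\Gamma_j$ cuts off from infinity, are deleted with their edges.
\item[(T)] On the edges of $\Gamma_j$ the potential $V_0$ is replaced by another potential $V_j$.
\item[(R)] The field is constrained to be constant on $\Gamma_j$ (a rigid obstacle).
\end{enumerate}
The kinetic energy is always $-\frac12$ times the Euclidean Laplacian of the space of admissible fields. For $S\subset\{1,\dots,M\}$ let $\mathcal E_S$ be the lowest eigenvalue when the obstacles in $S$ are inserted. The interaction energy is
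\begin{align}\label{eq:Erel}
\mathcal E_\rel=\mathcal E_{\{1,\dots,M\}}-\mathcal E_\emptyset-\sum_{j=1}^M\bigl[\mathcal E_{\{j\}}-\mathcal E_\emptyset\bigr].
\end{align}

We now describe the limit. In Lemma \ref{lem:corrector} we assign to each potential a wave speed $c(V)\in[\alpha^{1/2},\Lambda^{1/2}]$. It depends only on $V$, on $d$, and on whether the field is scalar or electromagnetic. Given $S$, put $c=c(V_j)$ on each obstacle $j\in S$ of type (T), and $c=c(V_0)$ elsewhere. Let $\mathcal L_S$ be the self-adjoint operator of the form $\int c^2|\nabla v|^2$. The form domain consists of the $H^1$ functions on the complement of the (N) obstacles in $S$ that vanish on those of type (D) and are constant on each one of type (R). We regard $G_S(\kappa)=(\mathcal L_S+\kappa^2)^{-1}$, $\kappa>0$, as an operator on $L^2(\R^d)$, equal to zero on the orthogonal complement of the form domain. Define
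\begin{align}\label{eq:ECas}
R_\rel=G_{\{1,\dots,M\}}-G_\emptyset-\sum_{j=1}^M\bigl[G_{\{j\}}-G_\emptyset\bigr],\qquad
E_\Cas=-\frac1\pi\int_0^\infty\kappa^2\tr R_\rel(\kappa)\,\der\kappa .
\end{align}
Since $\sqrt t=\frac2\pi\int_0^\infty(1-\frac{\kappa^2}{t+\kappa^2})\,\der\kappa$, this is the relative trace of $\frac12\mathcal L^{1/2}$.

\begin{theorem}\label{thm:scalar}
For any potentials and any choice of types, $R_\rel(\kappa)$ is trace class, the integral in \eqref{eq:ECas} converges absolutely, and
\[
L\,\mathcal E_\rel\longrightarrow E_\Cas\qquad\text{as }L\to\infty\text{ and }\ell\to\infty .
\]
No relation between $L$ and $\ell$ is required.
\end{theorem}

In particular the volume may be sent to infinity first. The operators in \cite{HSW,HS} also act inside Dirichlet and Neumann obstacles, but these parts cancel in $R_\rel$. For unit wave speed and obstacles that are all of type (D) or all of type (N), Theorems 1.1 and 1.2 of \cite{HS} give $E_\Cas=\frac1{2\pi}\int_0^\infty\Xi(\rmi\kappa)\,\der\kappa$. Here $\Xi$ is $\Xi_D=\log\det(S_\lambda S_{\mathrm{diag},\lambda}^{-1})$ or $\Xi_N=\log\det(N_\lambda N_{\mathrm{diag},\lambda}^{-1})$, built from the single layer or the hypersingular operator and its block diagonal part.

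\begin{corollary}
If all obstacles are of type (D), or all are of type (N), then
\[
\mathcal E_\rel=\frac{c(V_0)}{2\pi L}\int_0^\infty\Xi(\rmi\kappa)\,\der\kappa+o(L^{-1}),
\]
with $\Xi=\Xi_D$ or $\Xi=\Xi_N$ respectively.
\end{corollary}

If all obstacles are of type (T) with a common potential $V_1$, the limit is the transmission energy of \cite{HS} with $\kappa_+=c(V_0)$ and $\kappa_-=c(V_1)$.\\

For the electromagnetic field let $d=3$. The vector potential $q$ lives on oriented edges and vanishes on the boundary of the box. The potential energy is $\sum_{\text{faces }b}V_0((\curl q)_b)$, and there are two types of obstacle.
\begin{enumerate}
\item[(C)] The field is set to zero on the edges of $\Gamma_j$ (a perfect conductor).
\item[(T)] On the faces of $\Gamma_j$ the potential $V_0$ is replaced by $V_j$.
\end{enumerate}
Let $\mathcal Y_S$ be the space of functions on vertices that vanish on the boundary of the box and are constant on each conductor in $S$. We work in the Coulomb gauge, that is, on the space of admissible fields orthogonal to $\nabla\mathcal Y_S$. Thus Gauss's law holds and the conductors are neutral. The Hamiltonian is $-\frac12$ times the Laplacian of this space plus the potential energy, and $\mathcal E_\rel$ is again given by \eqref{eq:Erel}. In the continuum, $\mathcal L_S$ is now the operator of the form $\int c^2|\curl v|^2$ on the fields $v\in H(\curl,\R^3)$ that vanish in the conductors of $S$.

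\begin{theorem}\label{thm:em}
The conclusions of Theorem \ref{thm:scalar} hold for the electromagnetic field.
\end{theorem}

If all obstacles are conductors, the limit is $c(V_0)$ times the Casimir energy of the free Maxwell field. If there are no conductors, one may read $\curl q$ as the electric displacement and the momentum as the magnetic field. With $V_0(t)=\frac12t^2$ the model then describes nonlinear dielectric bodies in vacuum, and the limit is the Lifshitz energy for the permittivities $c(V_j)^{-2}$.

\subsection{Notation and conventions.}
We put $\eps=1/L$ and $n=d+1$. A dot denotes the derivative in Euclidean time $\tau$, and $s$ is the Langevin time. The $L^2$ norm over a set $K$ is $\norm{\cdot}_K$, and $\norm{\cdot}_1$ is the trace norm. Constants $C$ may depend on the obstacles and on $\alpha,\Lambda$, but not on $\eps$, $\ell$, $\kappa$ or the inverse temperature $\beta$. We always take $\eps$ small and $\ell$ large.

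For disjoint sets $S_1,S_2$ of obstacles and any quantity $X_S$ we write
\[
\rs X_S=X_{S_1\cup S_2}-X_{S_1}-X_{S_2}+X_\emptyset .
\]
The combinations in \eqref{eq:Erel} and \eqref{eq:ECas} are the sums of these over $k=2,\dots,M$, with $S_1=\{k\}$ and $S_2=\{1,\dots,k-1\}$. It therefore suffices to treat $\rs$. \emph{We fix $S_1$ and $S_2$, and discard all other obstacles.} The exterior of the remaining ones is still connected.

\section{Lattice fields and their Langevin dynamics.}

\subsection{Rescaling.}
We shrink the lattice by the factor $\eps$ and identify its vertices, edges and faces with their centres. The inner product is $\ip uv=\eps^d\sum uv$. The operators $\nabla$, $\curl$ and $\dv=-\nabla^*$ are difference quotients. To compare with the continuum we extend lattice functions as step functions.

Substituting $q=\eps^{(d-1)/2}\phi$ and multiplying the Hamiltonian by $L$ replaces each potential by
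\[
V^\eps(t)=\eps^{-n}V(\eps^{n/2}t),
\]
which obeys the same bounds as $V$. The $j$-th obstacle changes the model only in an $o(1)$ neighbourhood of $\overline{\Omega}_j$. For type (N) this holds because the exterior is connected. For the same reason every remaining vertex is joined to the boundary of the box.

\subsection{Gauge fixing.}
Let $\Pi$ be the orthogonal projection onto $\mathcal Y_S$ and put $\dv_S=\Pi\dv$. In the \emph{gauge fixed model} we drop the Coulomb condition and add $\frac12\norm{\dv_S\phi}^2$ to the energy. The operator $\curl$ vanishes on $\nabla\mathcal Y_S$, and $\dv_S$ vanishes on its orthogonal complement. So the gauge fixed Hamiltonian is the sum of the electromagnetic one and of a harmonic oscillator, whose squared frequencies are the eigenvalues of $\nabla^*\nabla$ on $\mathcal Y_S$. In an evident notation,
\begin{align}\label{eq:gf}
\mathcal E^{\mathrm{gf}}_S=\mathcal E_S^{\mathrm{em}}+\mathcal E_S^{\mathrm{rig}},
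\end{align}
where the last term belongs to the scalar model with $V_0=\frac12t^2$ and a rigid obstacle in place of each conductor.

In the continuum, $\mathcal Y_S$ is the space of functions in $H^1(\R^3)$ that are constant on each conductor. The operator $-\dv_S$ is the adjoint of $\nabla|_{\mathcal Y_S}$, with values in the $L^2$ closure of $\mathcal Y_S$. The gauge fixed operator $\mathcal L_S$ is that of the form $\int c^2|\curl v|^2+\norm{\dv_Sv}^2$, on the fields of the electromagnetic form domain that lie in the domain of $\dv_S$.

Until Section \ref{sec:proof} the model is either the scalar or the gauge fixed one. In both cases the fields form a finite dimensional Euclidean space $\mathcal V_S$, and
\[
H=-\tfrac12\Delta_{\mathcal V_S}+U,\qquad U(\phi)=\eps^d\sum_bV_b^\eps(\D_b\phi).
\]
In the scalar model $\D=\nabla$ and the \emph{bonds} $b$ are the edges. In the gauge fixed model $\D=(\curl,\dv_S)$, the bonds are the faces and the interior vertices, and $V_b=\frac12t^2$ on vertices. We call the places where the field lives \emph{cells}. Edges of different directions are treated as different components, and $\nabla v$ denotes the gradient of each component. Away from the obstacles and the walls of the box, $\D^*\D=-\Delta$ on each component.

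Let $\beta\geq\ell$ be an integer and $\T=\R/\beta\Z$. For $v:\T\to\mathcal V_S$ put
\[
\norm v_*^2=\int_\T\bigl(\norm{\dot v}^2+\norm{\D v}^2\bigr)\,\der\tau .
\]
Let $X$ be the complement of the closed (N) obstacles in $S$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:coercive}
Let $K\subset X$ be compact and $p=2n/(n-2)$.
\begin{enumerate}[(i)]
\item If $K$ does not meet the closed conductors, then $\norm{\nabla v}_K\leq C_K\norm{\D v}$ for all $v\in\mathcal V_S$.
\item $\sup_\tau\norm{v(\tau)}_K+\bigl(\int_\T\norm{v(\tau)}_K^p\,\der\tau\bigr)^{1/p}\leq C_K\norm v_*$.
\end{enumerate}
The same holds in the continuum, with the form domain in place of $\mathcal V_S$, with $\R$ in place of $\T$, and for square integrable $v$.
\end{lemma}

\subsection{Path measures and coupling.}
We will add to $U$ a term $\frac12\ip{W\phi}\phi$, where $W\geq0$ is a symmetric operator supported away from the obstacles. For fixed $\eps$ and $\ell$, the Hessian of $U$ is bounded above and below by positive constants. The free energy $\mathcal F=-\beta^{-1}\log\tr e^{-\beta H}$ tends to the ground state energy as $\beta\to\infty$.

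By the Feynman--Kac formula, the thermal state is given by a probability measure $\nu$ on continuous loops $\phi:\T\to\mathcal V_S$, with formal density $\exp(-\int_\T(\frac12\norm{\dot\phi}^2+U(\phi))\,\der\tau)$. It is even and invariant under translations of $\tau$. If $U$ depends affinely on a parameter $t$, then
\begin{align}\label{eq:FH}
\partial_t\mathcal F=\E\,(\partial_tU)(\phi(0)).
\end{align}

Let $\xi$ be a white noise in $(s,\tau)\in\R^2$ and in the cells of the whole lattice. Identify $\T$ with $[-\beta/2,\beta/2)$ and let $\xi_S$ be the projection of $\xi$ onto $\mathcal V_S$. For $J\in L^2(\T;\mathcal V_S)$ write $J(v)=\int\ip Jv\,\der\tau$. We use the following standard fact \cite[Sections 6.3 and 8.6]{DPZ}. Under our bounds on the Hessian, the equation
\begin{align}\label{eq:langevin}
\partial_s\phi=\ddot\phi-\operatorname{grad}U(\phi)+J+\sqrt2\,\xi_S
\end{align}
has a unique stationary solution $\phi^J$, which is a function of the noise. Its law at each $s$ is proportional to $e^{J(\phi)}\nu$.

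We drive all models with the same $\xi$ and write $\phi$ or $\phi_S$ for $\phi^0$. These solutions are jointly stationary in $s$, and for $J=0$ also in $\tau$. Unless $s$ is shown, they are evaluated at $s=0$.

Where two models agree, the noise cancels in the difference $u$ of their solutions. If the sources differ by $J$, then
\begin{align}\label{eq:lin}
\partial_su-\ddot u+\D^*a\D u+Wu=J
\end{align}
when tested against admissible fields supported there. Here $a_b\in[\alpha,\Lambda]$ is the mean of $(V_b^\eps)''$ between the two values of $\D_b\phi$. For fixed $\eps$ this is a heat equation in $(s,\tau)$ with square integrable right-hand side. So $\partial_su$, $\dot u$ and $\ddot u$ are locally square integrable, and by stationarity we may integrate by parts in $s$ under $\E$. We write
\[
Q(u,v)=\ip{a\D u}{\D v}+\ip{Wu}v,\qquad Q(v)=Q(v,v).
\]
Let $Q_{\min}$ be this form with each $a_b$ replaced by its lower bound. The following is a case of the Brascamp--Lieb inequality \cite{BL}.

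\begin{lemma}\label{lem:BL}
Let $J$ be a finite measure on $\T$ with values in $\mathcal V_S$. If $J(v)^2\leq C_J\int_\T(\norm{\dot v}^2+Q_{\min}(v))\,\der\tau$ for all $v$, then $\E J(\phi)^2\leq C_J$. In particular, for compact $K\subset X$,
\begin{align}\label{eq:var}
\E\ip f{\phi(0)}^2\leq C_K\norm f^2\quad\text{for $f$ supported in }K,\qquad \E\norm{\phi(0)}_K^2\leq C_K\eps^{-d}.
\end{align}
\end{lemma}
\begin{proof}
By mollifying in $\tau$ and Fatou's lemma we may assume $J\in L^2$. The field $u=(\phi^{hJ}-\phi)/h$ solves \eqref{eq:lin}. Testing with $u$ gives
\begin{align}\label{eq:energy}
\E\int_\T\bigl(\norm{\dot u}^2+Q(u)\bigr)\,\der\tau=\E J(u),
\end{align}
and hence $\E J(u)\leq C_J$. Since $\nu$ is even, $\E J(u)\to\E J(\phi)^2$ as $h\to0$. The first bound in \eqref{eq:var} follows from Lemma \ref{lem:coercive}(ii), and the second by summing over an orthonormal basis.
\end{proof}

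\section{Exponential bounds for screened obstacles.}

\subsection{The screening term.}
Let $\Omega_{S}$ be the union of the obstacles in $S$ and put
\[
\rho(x)=12\,\dist(x,\Omega_{S_1})/\dist(\Omega_{S_1},\Omega_{S_2}).
\]
The set $\{1\leq\rho\leq11\}$ is compact and does not meet the closed obstacles. Fix a small dyadic number $\delta_0$. The \emph{shell} $\Sigma$ is the union of the half-open dyadic cubes of side $\delta_0$ that meet $\{4\leq\rho\leq8\}$. We take $\delta_0$ so small that $\rho$ varies by less than $\frac12$ on each cube. Sorting the cubes into two groups, we write
\[
\Sigma=\Sigma_1\sqcup\Sigma_2,\qquad\Sigma_1\subset\{\rho\leq7\},\qquad\Sigma_2\subset\{\rho\geq5\}.
\]
We also use the layers $Y(r)=\{|\rho-10|\leq r\}$, $r\leq1$, which lie between $\Sigma$ and the obstacles of $S_2$. All arguments below remain valid when $S_1$ and $S_2$ are exchanged and $\rho$ is replaced by $12-\rho$.

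For dyadic $\delta\leq\delta_0$ let $P_\delta$ be the orthogonal projection onto fields that vanish outside $\Sigma$ and are componentwise constant on dyadic cubes of side $\delta$. Its rank is at most $C\delta^{-d}$. Put $W_\delta=\delta^{-2}P_\delta$. On the lattice we assume $\delta>\eps/2$. If $\delta\leq\eps$, then $P_\delta$ is multiplication by the indicator function of $\Sigma$.

\subsection{Decay across the shell.}
This subsection applies both to the lattice and to the continuum. In the continuum, $\eps=0$ and $a$ is the coefficient of the form of $\mathcal L_S$. Constants do not depend on $\delta$. We assume that $W$ is a convex combination of $W_\delta$ and $W_{\delta/2}$, so that $W\geq W_\delta$. We also assume that either $\alpha\leq a\leq\Lambda$, or $0\leq a\leq\Lambda$ and $\delta\leq\eps$. Then
\begin{align}\label{eq:P}
\norm v_\Sigma^2\leq C\delta^2Q(v).
\end{align}
In the first case this follows from the Poincar\'e inequality on each cube and Lemma \ref{lem:coercive}(i). In the second case it is immediate.

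A \emph{cutoff} is a Lipschitz function $\chi$ of $\rho$ that is constant on $\{\rho\leq1\}$ and zero on $\{\rho\geq11\}$. For a cutoff,
\begin{align}\label{eq:IMS}
|Q(\chi u)-Q(u,\chi^2u)|\leq C\Lip(\chi)^2\norm u_N^2,
\end{align}
where $N$ is the $C\delta$ neighbourhood of the support of $\nabla\chi$. If $\chi$ is constant on $\Sigma$, the $C\eps$ neighbourhood suffices. To see this, note that for a form with symmetric kernel $k(x,y)$ the difference in \eqref{eq:IMS} is the form with kernel $-\frac12k(x,y)(\chi(x)-\chi(y))^2$, evaluated at $u$. The kernel of $W$ has range $O(\delta)$ and absolute row sums $O(\delta^{-2})$. Away from the obstacles, that of $\D^*a\D$ has range $O(\eps)$ and absolute row sums $O(\eps^{-2})$. So the Schur test applies. In the continuum one uses the Leibniz rule for the part with derivatives.

\begin{lemma}\label{lem:decay}
Let $u,z$ be random or deterministic fields. Suppose that for every cutoff $\chi$ the field $\chi u$ is admissible and
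\begin{align}\label{eq:cacc}
\E\bigl[\norm{\chi z}^2+Q(u,\chi^2u)\bigr]=0 .
\end{align}
Then
\[
\E\bigl[\norm u^2_{\Sigma\cap\{\rho\leq7\}}+\norm z^2_{\{\rho\leq7\}}\bigr]\leq Ce^{-1/(C\delta)}\,\E\norm u_\Sigma^2,
\qquad
\E\norm u_\Sigma^2\leq C\,\E\norm u^2_{Y(1/2)} .
\]
\end{lemma}
\begin{proof}
Put $m(r)=\E\norm u^2_{\Sigma\cap\{\rho\leq r\}}$. Let $\chi$ be $1$ for $\rho\leq r$, be $0$ for $\rho\geq r+k\delta$, and be linear in between. Suppose that $7\leq r$ and $r'=r+(k+C)\delta\leq8$. Then $N\subset\Sigma$, and \eqref{eq:P}, \eqref{eq:IMS} and \eqref{eq:cacc} give
\[
m(r)+\delta^2\,\E\norm z^2_{\{\rho\leq r\}}\leq Ck^{-2}m(r').
\]
Fix $k$ with $Ck^{-2}\leq\frac12$. For small $\delta_0$ we can iterate this at least $1/(C\delta)$ times, which proves the first bound. For the second, use the same three relations with a cutoff that falls from $1$ to $0$ inside $Y(1/4)$.
\end{proof}

\subsection{The screened lattice energy.}
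Let $u$ be $\phi_{S_1\cup S_2}-\phi_{S_1}$ or $\phi_{S_2}-\phi_\emptyset$, at $\tau=0$. The two models in each pair agree on a neighbourhood of $\{\rho\leq11\}$. Test \eqref{eq:lin} with $\chi^2u$ and use stationarity in $s$ and $\tau$. This shows that \eqref{eq:cacc} holds with $z=\dot u$.

Each of the two fields may have squared norm of order $\eps^{1-d}$ on $Y(1/2)$. Their difference, however, is bounded.

\begin{lemma}\label{lem:buffer}
If $\alpha\leq a\leq\Lambda$, then $\E\norm u^2_{Y(1/2)}\leq C$.
\end{lemma}
\begin{proof}
Put $b(r)=\E\norm u^2_{Y(r)}$. Let $h\geq C\eps$ and $r+2h\leq1$. Take a cutoff equal to $1$ on $Y(r)$ and to $0$ outside $Y(r+h)$, with $\Lip(\chi)\leq C/h$. Since $\D^*\D=-\Delta$ there, \eqref{eq:IMS} and \eqref{eq:cacc} give
\[
\E\norm{\nabla(\chi u)}^2\leq Ch^{-2}b(r+2h).
\]
Divide space into cubes of side $\theta h$, where $0<\theta<1$, and let $P$ average each component over each cube. At most $C(\theta h)^{-d}$ cubes meet $Y(1)$. By \eqref{eq:var}, applied to both fields, $\E\norm{P(\chi u)}^2\leq C(\theta h)^{-d}$. The Poincar\'e inequality on the cubes now gives
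\[
b(r)\leq C\theta^2\,b(r+2h)+C(\theta h)^{-d}.
\]
Fix $\theta$ with $C\theta^2\leq2^{-d-1}$. Iterate, starting at $r=\frac12$, with $h=2^{-k-3}$ for $k=0,1,\dots$, and stop when $h$ is comparable to $\eps$. Since $b(1)\leq C\eps^{-d}$ by \eqref{eq:var}, we get
\[
b(\tfrac12)\leq C\sum_{k\geq0}2^{-k(d+1)}2^{kd}+C\eps^{d+1}\eps^{-d}\leq C .\qedhere
\]
\end{proof}

Write $I(W)=\rs\mathcal F_S$, where all four models contain the term $\frac12\ip{W\phi}\phi$.

\begin{proposition}\label{prop:screen}
For dyadic $\delta\in(\eps/2,\delta_0]$ we have $|I(W_\delta)|\leq Ce^{-1/(C\delta)}$.
\end{proposition}
\begin{proof}
Suppose first that $\delta>\eps$, and let $W=(1-t)W_\delta+tW_{\delta/2}$. By \eqref{eq:FH}, $\partial_tI(W)$ is a linear combination, with coefficients $O(\delta^{-2})$, of the quantities
\[
\rs\E\norm{P\phi_S}^2_{\Sigma_i},\qquad P\in\{P_\delta,P_{\delta/2}\},\quad i\in\{1,2\}.
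\]
For $i=1$ we pair $S_1\cup S_2$ with $S_1$, and $S_2$ with $\emptyset$. Let $\phi,\phi'$ be one of these pairs and $u=\phi-\phi'$. By \eqref{eq:var} and Lemmas \ref{lem:decay} and \ref{lem:buffer},
\[
\bigl|\E\norm{P\phi}^2_{\Sigma_1}-\E\norm{P\phi'}^2_{\Sigma_1}\bigr|
\leq\bigl(\E\norm u^2_{\Sigma_1}\bigr)^{1/2}\bigl(\E\norm{P(\phi+\phi')}^2\bigr)^{1/2}
\leq C\delta^{-d/2}e^{-1/(C\delta)} .
\]
For $i=2$ we exchange $S_1$ and $S_2$. After enlarging $C$ we obtain
\begin{align}\label{eq:step}
|I(W_\delta)-I(W_{\delta/2})|\leq Ce^{-1/(C\delta)} .
\end{align}

Now let $\delta\in(\eps/2,\eps]$, so that $W_\delta$ is a mass term on $\Sigma$. Call a bond \emph{cut} if it involves cells both in $\{\rho\leq6\}$ and in $\{\rho>6\}$. Multiply the potentials of the cut bonds by $t\in[0,1]$. These bonds only involve cells of $\Sigma\cap\{\rho\leq7\}$, so the Hessian of $U$ stays positive definite. At $t=0$ each Hamiltonian is the sum of an inner part, which does not depend on $S_2$, and an outer part, which does not depend on $S_1$. Hence $I=0$ at $t=0$.

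For all $t$ we have $Q_{\min}(v)\geq\norm v_\Sigma^2$, so Lemma \ref{lem:BL} gives $\E\norm{\phi_S}_\Sigma^2\leq C\eps^{-d}$. The first bound of Lemma \ref{lem:decay} then yields $\E\norm u^2_{\Sigma\cap\{\rho\leq7\}}\leq C\eps^{-d}e^{-1/(C\eps)}$. Since $|V^\eps(x)-V^\eps(y)|\leq\Lambda(|x|+|y|)|x-y|$, formula \eqref{eq:FH} gives $|\partial_tI|\leq C\eps^{-d-2}e^{-1/(C\eps)}$. This proves the claim for the smallest $\delta$. Summing \eqref{eq:step} proves it for all others.
\end{proof}

\subsection{The screened relative resolvent.}
In the continuum put $G_S^W(\kappa)=(\mathcal L_S+W+\kappa^2)^{-1}$ and $R^W=\rs G_S^W$.

\begin{proposition}\label{prop:cont}
For $W=W_\delta$ and $\kappa>0$ we have $\norm{R^W(\kappa)}_1\leq Ce^{-1/(C\delta)}\kappa^{-2}(1+\kappa)^{-2}$.
\end{proposition}
\begin{proof}
We split $R^W$ by multiplying from the left with the indicator functions of $\{\rho\leq6\}$ and $\{\rho>6\}$. By symmetry it suffices to bound the map $f\mapsto u|_{\{\rho\leq6\}}$, where $u=(G^W_{S\cup S_2}-G^W_S)f$ and $S$ is $S_1$ or $\emptyset$. We factor it into three maps.

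The first is $f\mapsto u|_{Y(1)}$. Each of the two terms $v=G^Wf$ satisfies $Q(v)\leq\kappa^{-2}\norm f^2$. Choose a bounded connected smooth domain that contains $\Sigma\cup Y(1)$ and has positive distance from the obstacles. The Poincar\'e inequality on it, Lemma \ref{lem:coercive}(i) and \eqref{eq:P} give $\norm v^2_{Y(1)}\leq CQ(v)$. So the first map has norm at most $C\kappa^{-1}$.

The second is restriction from $Y(1)$ to $Y(1/2)$. In the interior of $Y(1)$ the field $u$ solves $(\mathcal L_\emptyset+\kappa^2)u=0$, a strongly elliptic system with constant coefficients. Let $\zeta$ be smooth, supported in this interior, and equal to $1$ on $Y(1/2)$. Repeated use of Caccioppoli's inequality gives $\norm{\zeta u}_{H^{d+1}}\leq C(1+\kappa)^{-2}\norm u_{Y(1)}$. On a bounded set the inclusion $H_0^{d+1}\subset L^2$ is trace class. So the second map has trace norm at most $C(1+\kappa)^{-2}$ on the space of solutions.

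The third is $u|_{Y(1/2)}\mapsto u|_{\{\rho\leq6\}}$. For a cutoff $\chi$, the field $\chi^2u$ lies in both form domains, so \eqref{eq:cacc} holds with $z=\kappa u$. By Lemma \ref{lem:decay} this map is well defined and has norm at most $C\kappa^{-1}e^{-1/(C\delta)}$.
\end{proof}

We also note that if $f\in L^2$ is supported in $\Sigma$ and $W\geq0$ is bounded, then
\begin{align}\label{eq:IR}
\int_0^\infty\ip f{G_S^W(\kappa)f}\,\der\kappa\leq C\norm f^2 .
\end{align}
It suffices to prove this for $W=0$. Let $v(\tau)=\int_{\theta<|\kappa|<1/\theta}e^{\rmi\kappa\tau}G_S(|\kappa|)f\,\der\kappa$ and $\Theta=\ip f{v(0)}$. Plancherel's theorem gives $\norm v_*^2\leq C\Theta$. So $\Theta\leq C\norm f\,\Theta^{1/2}$ by Lemma \ref{lem:coercive}(ii), and we let $\theta\to0$.

\section{The effective wave speed.}\label{sec:speed}

In this section the lattice spacing is $1$, there are no obstacles and no box, and $\tau\in\R$. All bonds carry the same potential $V$, except that vertices carry $\frac12t^2$. The functions $V'$ and $V''$ are applied bond by bond.

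Let $\mathcal H$ be the space of square integrable functions of the noise $\xi$. We identify an element of $\mathcal H$ with the stationary field formed by its translates under $\R\times\R\times\Z^d$. The translations by $\Z^d$ alone are ergodic. By the spectral theorem, $\partial_s$, $\partial_\tau$ and $\D$ act on stationary fields as multipliers $\rmi\sigma$, $\rmi\omega$ and $\hat\D(k)$, where $\hat\D^*\hat\D=|\hat k|^2:=\sum_i4\sin^2(k_i/2)$. For $0<\mu\leq1$ put
\[
\mathcal R^\pm_\mu=(\mu\pm\partial_s-\partial_\tau^2+\Lambda\D^*\D)^{-1}.
\]
The symbols of $\D\mathcal R_\mu^\pm\D^*$, $\partial_\tau\mathcal R^\pm_\mu\D^*$ and $\sqrt\mu\,\mathcal R^\pm_\mu\D^*$ are uniformly bounded and converge pointwise as $\mu\to0$. So these operators converge strongly. The first has norm at most $\Lambda^{-1}$, and the limit of the third is zero.

\begin{lemma}\label{lem:stationary}
There is a stationary solution of
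\[
\partial_s\phi_\mu=\ddot\phi_\mu-\D^*V'(\D\phi_\mu)-\mu\phi_\mu+\sqrt2\,\xi
\]
such that, as $\mu\to0$, we have $\mu\,\E\phi_\mu^2\to0$ and $\D\phi_\mu$ converges in $\mathcal H$ to a field $g$.
\end{lemma}
\begin{proof}
The Gaussian field $Z_\mu=\sqrt2\,\mathcal R_\mu^+\xi$ has variance $(2\pi)^{-n}\iint(\mu+\omega^2+\Lambda|\hat k|^2)^{-1}\der\omega\,\der k$. This is bounded because $d\geq2$, and $Z_\mu$ converges in $\mathcal H$ by dominated convergence. The map
\[
g\mapsto\D Z_\mu+\D\mathcal R_\mu^+\D^*(\Lambda g-V'(g))
\]
is a contraction with constant $1-\alpha/\Lambda$, and it converges pointwise as $\mu\to0$. So its fixed point $g_\mu$ converges. Put $\phi_\mu=Z_\mu+\mathcal R_\mu^+\D^*(\Lambda g_\mu-V'(g_\mu))$.
\end{proof}

Let $a^\circ=V''(g)$. Let $e$ be a translation invariant function on the bonds, which vanishes on vertices in the gauge fixed model.

\begin{lemma}\label{lem:corrector}
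There is a stationary solution $w_\mu$ of
\begin{align}\label{eq:corr}
\mu w_\mu-\partial_sw_\mu-\ddot w_\mu+\D^*a^\circ(e+\D w_\mu)=0
\end{align}
with $\partial_sw_\mu,\ddot w_\mu\in\mathcal H$. As $\mu\to0$, we have $\mu\,\E w_\mu^2\to0$, and $\dot w_\mu$ and $\D w_\mu$ converge in $\mathcal H$. There is a number $c(V)\in[\alpha^{1/2},\Lambda^{1/2}]$ such that
\[
\E\,a^\circ(e+\D w_\mu)\to c(V)^2e\qquad\text{for all }e .
\]
\end{lemma}
\begin{proof}
The equation is equivalent to $w_\mu=\mathcal R_\mu^-\D^*[(\Lambda-a^\circ)\D w_\mu-a^\circ e]$. After applying $\D$, this is again a fixed point problem for a contraction with constant $1-\alpha/\Lambda$. The assertions on $w_\mu$ follow as before.

The limit of the mean flux is linear in $e$. It vanishes on vertices, where $a^\circ=1$. Since $V$ is even, it commutes with the symmetries of the cube. These act absolutely irreducibly on constant edge fields, and on constant face fields when $d=3$. So the limit is a multiple of $e$. Testing \eqref{eq:corr} with $w_\mu$ gives
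\begin{align}\label{eq:correnergy}
\E\,\D w_\mu\cdot a^\circ(e+\D w_\mu)\leq0,
\end{align}
where the dot sums over the bonds of a unit cube. Since $\E\D w_\mu=0$, it follows that
\[
\alpha|e|^2\leq\E\,(e+\D w_\mu)\cdot a^\circ(e+\D w_\mu)\leq\E\,e\cdot a^\circ(e+\D w_\mu)\leq\E\,e\cdot a^\circ e\leq\Lambda|e|^2 .\qedhere
\]
\end{proof}

\section{Convergence of covariances.}

We return to the lattice of spacing $\eps$. In this section $S$, $\delta$ and $t\in[0,1]$ are fixed, constants may depend on $\delta$, and $W=tW_\delta$. Let $f$ be the normalised indicator function of one dyadic cube of side $\delta$ in $\Sigma$, in one component. We use the same letter on the lattice and in the continuum.

\begin{proposition}\label{prop:cov}
As $\eps\to0$ and $\ell\to\infty$ with $\beta\geq\ell$,
\[
\E\ip f{\phi_S(0)}^2\longrightarrow\frac1\pi\int_0^\infty\ip f{G_S^W(\kappa)f}\,\der\kappa .
\]
\end{proposition}
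\begin{proof}
Let $\gamma\geq0$ be a smooth function of $\tau$ with integral $1$ and support in $[-\theta,\theta]$, and put $J=\gamma f$. Then $|J(v)-\ip f{v(0)}|^2\leq\theta\norm v_*^2$. By Lemma \ref{lem:BL}, $J(\phi)$ is within $C\theta^{1/2}$ of $\ip f{\phi(0)}$ in mean square. In view of \eqref{eq:IR}, it suffices to prove
\begin{align}\label{eq:goal}
\E J(\phi)^2\longrightarrow\frac1{2\pi}\int_\R|\hat\gamma(\kappa)|^2\ip f{G_S^W(|\kappa|)f}\,\der\kappa .
\end{align}
We may pass to subsequences.

\smallskip\noindent\textbf{Compactness.}
Let $u=(\phi^{hJ}-\phi)/h$, where $0<h\leq1$ is so small that $|\E J(u)-\E J(\phi)^2|\leq\eps$. By \eqref{eq:energy} and Lemma \ref{lem:coercive}(ii), $\E\norm u_*^2\leq C$. Put $\bar u^\eps=\E u$ and $j^\eps=\E\,a\D u$. The expectation of \eqref{eq:lin} is
\begin{align}\label{eq:mean}
\int\bigl(\ip{\partial_\tau\bar u^\eps}{\dot\eta}+\ip{j^\eps}{\D\eta}+\ip{W\bar u^\eps}\eta\bigr)\,\der\tau=J(\eta)
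\end{align}
for all admissible $\eta$. Along a subsequence, $\bar u^\eps$ converges weakly in $L^2_{\mathrm{loc}}(X\times\R)$ to a field $\bar u$. The fields $\partial_\tau\bar u^\eps$, $\D\bar u^\eps$ and $j^\eps$, extended by zero, converge weakly in $L^2(\R^n)$. Call the last limit $j$. Then $\partial_\tau\bar u$ is square integrable on $X\times\R$, and so is $\nabla\bar u$ in the scalar model and $\curl\bar u$ in the gauge fixed one. The field $\bar u$ vanishes on obstacles of type (D) and (C), and is constant in space on those of type (R). By Lemma \ref{lem:coercive}(ii), $\tau\mapsto\ip f{\bar u(\tau)}$ is in $L^p(\R)$.

Let $O$ be the exterior of the obstacles in $S$, or one of them that has type (T). Let $V$ be its potential. In the next two steps we prove that on $O\times\R$
\begin{align}\label{eq:law}
j=c(V)^2\,\nabla\bar u\qquad\text{or}\qquad j=(c(V)^2\curl\bar u,\ \dv\bar u),
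\end{align}
in the scalar and the gauge fixed model respectively. The assertion about $\dv\bar u$ is clear, because $a=1$ on vertices.

\smallskip\noindent\textbf{Local equilibrium.}
We rescale the fields of Section \ref{sec:speed}, with $\mu=\eps^2$, by evaluating them at $(s/\eps^2,\tau/\eps,x/\eps)$. Thus $g$ and $a^\circ$ now denote the rescaled fields, and we put $\phi^\circ=\eps^{-(d-1)/2}\phi_\mu$ and $w=\eps w_\mu$. We choose the noise of Section \ref{sec:speed} so that, multiplied by $\eps^{-(d+3)/2}$, it rescales to that of \eqref{eq:langevin}. Then $\phi^\circ$ solves \eqref{eq:langevin} on the whole lattice, with potential $V^\eps$ and with the identity in place of $W$. Moreover
\begin{align}\label{eq:small}
\eps^n\,\E(\phi^\circ)^2\to0,\qquad\E\bigl(\eps^{n/2}\D\phi^\circ-g\bigr)^2\to0,\qquad\E w^2\to0 .
\end{align}
Let $\chi\in C_c^\infty(O\times\R)$. On its support $v=\phi-\phi^\circ$ satisfies
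\[
\partial_sv-\ddot v+\D^*a'\D v=\phi^\circ-W\phi,\qquad\alpha\leq a'\leq\Lambda .
\]
Testing with $\chi^2v$ gives
\[
\E\int\norm{\chi\D v}^2\,\der\tau\leq C\,\E\bigl(\norm\phi_K^2+\norm{\phi^\circ}_K^2\bigr)
\]
for a compact $K\subset X$. The right-hand side is $o(\eps^{-n})$, by \eqref{eq:var} and \eqref{eq:small}. Hence $\eps^{n/2}\D\phi-g\to0$ in mean square on compact subsets of $O\times\R$. The same is true of $\eps^{n/2}h\D u$. Now
\[
a=\int_0^1V''\bigl(\eps^{n/2}\D\phi+r\,\eps^{n/2}h\D u\bigr)\,\der r,
\]
the function $V''$ is continuous, and the law of $g$ at a bond does not depend on $\eps$. So $a-a^\circ\to0$ in measure, for the product of the probability measure and Lebesgue measure on such compact sets.

\smallskip\noindent\textbf{The constitutive law.}
Write $(v,v')=\E\int\ip v{v'}\,\der\tau$ and $F=a^\circ(e+\D w)$. The rescaled form of \eqref{eq:corr} is $w-\partial_sw-\ddot w+\D^*F=0$. We test \eqref{eq:lin} with $\chi w$, and this equation with $\chi u$. By Lemma \ref{lem:coercive}, the fields $u$, $\dot u$ and $\nabla u$ are bounded in mean square on the support of $\chi$. By \eqref{eq:small}, every term containing $w$ without a derivative is $o(1)$. Thus
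\begin{align*}
(\partial_su,\chi w)+(\dot u,\chi\dot w)+(a\D u,\chi\D w)&=o(1),\\
-(\partial_sw,\chi u)+(\dot w,\chi\dot u)+(F,\chi\D u)+(\dot w,\dot\chi u)+(F,[\D,\chi]u)&=o(1).
\end{align*}
The first terms of the two lines are equal by stationarity in $s$. Subtracting,
\begin{align}\label{eq:divcurl}
(a\D u,\chi e)=\bigl((a-a^\circ)(e+\D w),\chi\D u\bigr)-(\dot w,\dot\chi u)-(F,[\D,\chi]u)+o(1).
\end{align}
Since $\D w_\mu$ converges in $\mathcal H$, the functions $|e+\D w|^2$ are uniformly integrable. So the first term on the right tends to zero.

In the other two terms we may replace $\dot w$ and $F$ by their expectations. Indeed, $\dot\chi u$ and $[\D,\chi]u$ have gradients that are bounded in mean square. They differ by $O(r)$ from their averages over spatial cubes of side $r$. For fixed $r$, the averages of $\dot w-\E\dot w$ and $F-\E F$ over these cubes tend to zero in mean square, by Lemma \ref{lem:corrector} and the mean ergodic theorem. We then let $r\to0$.

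Now $\E\dot w=0$ and $\E F\to c(V)^2e$. Also $\int e\cdot\D(\chi\bar u)=0$. So the limit of \eqref{eq:divcurl} is
\[
\int\chi\,e\cdot j=-c(V)^2\int e\cdot[\D,\chi]\bar u=c(V)^2\int\chi\,e\cdot\D\bar u,
\]
which proves \eqref{eq:law}.

\smallskip\noindent\textbf{Boundary conditions.}
For $r\in\R$ put $\bar u_r=\bar u(\cdot+r)-\bar u$ and $J_r=J(\cdot+r)-J$, where the shift is in $\tau$. The field $\bar u_r$ is square integrable because $\partial_\tau\bar u$ is. We claim that it is a square integrable function of $\tau$ with values in the form domain of $\mathcal L_S$, and that
\begin{align}\label{eq:limit}
(-\partial_\tau^2+\mathcal L_S+W)\bar u_r=J_r
\end{align}
in the sense of forms.

In the scalar model the first assertion is already known. Take $\eta\in C_c^\infty(\R^n)$ that vanishes near the (D) obstacles and is constant in space near the (R) obstacles. Its restriction to the lattice is admissible, and we can pass to the limit in \eqref{eq:mean}. The weak limits vanish inside the (N) obstacles. Since the boundaries are Lipschitz, such functions $\eta$ are dense among the test functions for \eqref{eq:limit}. This proves the claim.

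In the gauge fixed model put $y^\eps=\dv_S\bar u^\eps$, which takes values in $\mathcal Y_S$. Taking $\eta=\nabla y^\eps$ in \eqref{eq:mean} gives
\[
\int\bigl(\norm{\dot y^\eps}^2+\norm{\nabla y^\eps}^2\bigr)\,\der\tau=\int\ip{W\bar u^\eps-J}{\nabla y^\eps}\,\der\tau .
\]
So $\nabla y^\eps$ is bounded in $L^2$, and the weak limit $y$ of $y^\eps$ lies in $L^2(\R;\mathcal Y_S)$. For smooth compactly supported $\psi$ that are constant near each conductor we get $\ip{\bar u}{\nabla\psi}=-\ip y\psi$. These $\psi$ are dense in $\mathcal Y_S$. Hence $\bar u_r$ takes values in the form domain, and $\dv_S\bar u_r=y_r:=y(\cdot+r)-y$.

Now let $\eta$ be smooth with compact support away from the conductors. The limit of \eqref{eq:mean} gives \eqref{eq:limit} for this $\eta$, with the divergence term written as $-\ip{\nabla y_r}\eta$. In this form the identity extends to all $\eta$ with values in $H(\curl)$ that vanish in the conductors, by density \cite[Section I.2]{GR}. If $\eta$ is in the form domain, then $-\ip{\nabla y_r}\eta=\ip{y_r}{\dv_S\eta}$. This proves the claim.

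\smallskip\noindent\textbf{Identification.}
Take the Fourier transform of \eqref{eq:limit} in $\tau$. It shows that
\[
\ip f{\bar u(\tau)}-\frac1{2\pi}\int_\R e^{\rmi\kappa\tau}\hat\gamma(\kappa)\ip f{G_S^W(|\kappa|)f}\,\der\kappa
\]
is invariant under all shifts, and hence constant. The first term is in $L^p$. The second tends to zero at infinity by \eqref{eq:IR} and the Riemann--Lebesgue lemma. So the constant is zero. Since $\E J(u)\to J(\bar u)$, this gives \eqref{eq:goal}.
\end{proof}

\section{Proof of main theorems.}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
We treat the scalar and the gauge fixed model together. For each $\eps$ and $\ell$ choose $\beta\geq\ell$ so large that $|I(0)-L\rs\mathcal E_S|\leq\eps$. Fix $\delta$, put $W=W_\delta$, and write $G_S^t=G_S^{tW}$. Write $W=\delta^{-2}\sum_f\ip f\cdot f$, a finite sum over the functions $f$ of Proposition \ref{prop:cov}. By \eqref{eq:FH},
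\[
I(W)-I(0)=\frac1{2\delta^2}\int_0^1\sum_f\rs\E\ip f{\phi_S(0)}^2\,\der t,
\]
where the expectations refer to the models with the term $tW$. The integrand is bounded by \eqref{eq:var}. Proposition \ref{prop:cov} gives
\[
I(W)-I(0)\longrightarrow\frac1{2\pi}\int_0^1\int_0^\infty\rs\tr\bigl(WG_S^t(\kappa)\bigr)\,\der\kappa\,\der t .
\]
By the spectral theorem, $\int_0^\infty\ip f{G^t_Sf}\,\der\kappa=2\int_0^\infty\kappa^2\norm{G_S^tf}^2\,\der\kappa$. Moreover $G_S^0-G_S^1=\int_0^1G_S^tWG_S^t\,\der t$ is nonnegative and has finite rank. Therefore
\[
\frac1{2\pi}\int_0^1\int_0^\infty\tr(WG_S^t)\,\der\kappa\,\der t=\frac1\pi\int_0^\infty\kappa^2\norm{G_S^0-G_S^1}_1\,\der\kappa,
\]
and this is finite by \eqref{eq:IR}. With Proposition \ref{prop:cont} it follows that $R^0(\kappa)$ is trace class and that $\kappa^2\norm{R^0(\kappa)}_1$ is integrable.

Put $E(W)=-\frac1\pi\int_0^\infty\kappa^2\tr R^W\,\der\kappa$. We have shown that $I(W)-I(0)\to E(W)-E(0)$. By Propositions \ref{prop:screen} and \ref{prop:cont},
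\[
\limsup|I(0)-E(0)|\leq\limsup|I(W)|+|E(W)|\leq Ce^{-1/(C\delta)} .
\]
The constant does not depend on $\delta$, so we can let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:em}]
The preceding proof applies to the gauge fixed model and to the harmonic scalar model with rigid obstacles, for which $c=1$. By \eqref{eq:gf}, it remains to show that $\rs G_S^{\mathrm{em}}$ is trace class and that
\begin{align}\label{eq:ghost}
\tr\rs G_S^{\mathrm{em}}=\tr\rs G_S^{\mathrm{gf}}-\tr\rs G_S^{\mathrm{rig}} .
\end{align}
On the closure of $\nabla\mathcal Y_S$, the operator $\mathcal L^{\mathrm{em}}_S$ vanishes and $\mathcal L^{\mathrm{gf}}_S$ equals $-\nabla\dv_S$. On the orthogonal complement the two operators agree. Hence
\begin{align}\label{eq:hodge}
\kappa^2G_S^{\mathrm{em}}=\kappa^2G_S^{\mathrm{gf}}+\nabla G_S^{\mathrm{rig}}\nabla^* .
\end{align}

Give $H^1(\R^3)$ the squared norm $\norm{\nabla\psi}^2+\kappa^2\norm\psi^2$, and let $E_S$ be the orthogonal projection onto $\mathcal Y_S^\perp$. Functions in its range solve $(-\Delta+\kappa^2)\psi=0$ away from the conductors in $S$. Let $\zeta\in C_c^\infty$ equal $1$ near $\overline{\Omega}_{S_1}$ and vanish near $\overline{\Omega}_{S_2}$. Then $E_{S_1}E_{S_2}=E_{S_1}\zeta E_{S_2}$, and this is trace class by elliptic regularity. The two ranges intersect trivially, since a common element solves the equation on all of $\R^3$. So their sum is closed, and it is the range of $E_{S_1\cup S_2}$.

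By the normal form of two projections \cite{Halmos}, the nonzero eigenvalues of $E_{S_1}+E_{S_2}-E_{S_1\cup S_2}$ are the nonzero singular values of $E_{S_1}E_{S_2}$ and their negatives. Thus $\rs(1-E_S)$ is trace class with trace zero. The isometry $\psi\mapsto(\nabla\psi,\kappa\psi)$ carries $1-E_S$ to a block operator with diagonal entries $\nabla G_S^{\mathrm{rig}}\nabla^*$ and $\kappa^2G_S^{\mathrm{rig}}$. So $\rs\nabla G_S^{\mathrm{rig}}\nabla^*$ is trace class, with trace $-\kappa^2\tr\rs G_S^{\mathrm{rig}}$. With \eqref{eq:hodge} this proves \eqref{eq:ghost}.
\end{proof}

\section{Computations for weak coupling.}

The speed $c(V)$ is not that of the harmonic approximation to $V$. We illustrate this for $V(t)=\frac12t^2+z(1-\cos t)$ with $|z|\leq\frac12$.

For $z=0$ the field $g$ of Lemma \ref{lem:stationary} is Gaussian. Its variance on an edge in the scalar model, or on a face in the electromagnetic one, is
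\[
\sigma^2=\frac{N}{2d}\int_{[-\pi,\pi]^d}|\hat k|\,\frac{\der k}{(2\pi)^d}.
\]
Here $N$ is the number of polarisations, $1$ or $2$ respectively. The fixed point equation shows that $g$ changes by $O(z)$ in $\mathcal H$ when $z$ is switched on. Since $a^\circ-1=O(z)$ and $\E\D w_\mu=0$, inequality \eqref{eq:correnergy} gives $\D w_\mu=O(z)$ in $\mathcal H$. Hence
\[
c(V)^2=\E V''(g)+O(z^2)=1+z\,e^{-\sigma^2/2}+O(z^2).
\]
For obstacles of type (D), (N), (R) or (C), the limiting Casimir energy is therefore $1+\frac z2e^{-\sigma^2/2}+O(z^2)$ times that of the free field, whatever their shape. The harmonic approximation would give the factor $\sqrt{V''(0)}=1+\frac z2+O(z^2)$. So the zero point fluctuations at the lattice scale do affect the leading order, but only through $c(V)$.

\appendix
\section{Coercivity estimates.}\label{app}

We prove Lemma \ref{lem:coercive}. On regions where no cells are deleted we interpolate each component of a lattice field multilinearly. This changes the $L^2$ norms of the field and its gradient by bounded factors, up to enlarging the region by $C\eps$.

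\subsection{The scalar model.}
Part (i) is trivial. For (ii), let $\mathbb H=\{x_1>r\}$ be a half space beyond all obstacles, and extend $v$ by zero outside the box. Then $\norm v_{\mathbb H}\leq2\ell\norm{\partial_1v}_{\mathbb H}$. Take a partition of unity on $\T$ with two elements, whose derivatives are $O(1/\beta)$. Since $\beta\geq\ell$, the Sobolev inequality on $\mathbb H\times\R$ gives
\[
\norm v_{L^p(\mathbb H\times\T)}\leq C\norm v_* .
\]
In the continuum this is the Sobolev inequality itself.

Choose a bounded connected smooth domain $K'\Subset X$ that contains $K$ and a unit cube $K_0\subset\mathbb H$. Let $I$ be an interval of length $1$. The Poincar\'e inequality on $K'\times I$ and the Sobolev inequality on $I$ give
\[
\sup_{\tau\in I}\norm{v(\tau)}_K\leq C\bigl(\norm{(\dot v,\nabla v)}_{L^2(K'\times I)}+\norm v_{L^p(K_0\times I)}\bigr).
\]
We sum the $p$-th powers over disjoint unit intervals and use $p\geq2$.

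\subsection{The gauge fixed model.}
We show that for every ball $B$, and every compact $K$ that does not meet the closed conductors,
\begin{align}\label{eq:friedrichs}
\norm v_B+\norm{\nabla v}_K\leq C\norm{\D v}.
\end{align}
This gives (i), and (ii) follows from the Sobolev inequality in $\tau$. We may assume that $B$ contains a neighbourhood of the conductors.

Let $\Phi$ solve $\Delta\Phi=\dv v-\dv_Sv$ and vanish on the boundary of the box. The right-hand side is supported on the conductors. In the continuum we take its Newtonian potential, which has square integrable gradient. The field $v_0=v-\nabla\Phi$ satisfies $\curl v_0=\curl v$ and $\dv v_0=\dv_Sv$. Reflect it in the walls of the box, making tangential components odd and normal components even. On the resulting torus, or on $\R^3$ in the continuum, the identity $\curl^*\curl-\nabla\dv=-\Delta$ gives
\[
\norm{\nabla v_0}=\norm{\D v}.
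\]
Each component of $v_0$ vanishes on a face of the box. The scale invariant Sobolev inequality $\norm{v_0}_{L^6}\leq C\norm{\nabla v_0}$ therefore gives $\norm{v_0}_B\leq C\norm{\D v}$.

On the conductors $\nabla\Phi=-v_0$. We show below that there is a function $\Phi_0$, supported near the conductors, such that $\Phi-\Phi_0$ is constant on each of them and
\begin{align}\label{eq:ext}
\norm{\nabla\Phi_0}\leq C\norm{v_0}_B .
\end{align}
By construction $\nabla\Phi$ is orthogonal to $\nabla\mathcal Y_S$, and hence to $\nabla(\Phi-\Phi_0)$. So $\norm{\nabla\Phi}\leq\norm{\nabla\Phi_0}\leq C\norm{\D v}$. Since $\Phi$ is harmonic away from the conductors, Caccioppoli's inequality gives $\norm{\nabla\nabla\Phi}_K\leq C\norm{\nabla\Phi}$. This proves \eqref{eq:friedrichs}.

In the continuum, \eqref{eq:ext} is the $H^1$ extension theorem for Lipschitz domains. On the lattice it suffices to treat one conductor $\Omega_j$, with the rescaled complex $\Gamma_j\supset\Omega_j$. Interpolate $\Phi$ on $\Gamma_j$ and subtract its mean over $\Omega_j$; call the result $\tilde\Phi$. Extend $\tilde\Phi|_{\Omega_j}$ to $\hat\Phi\in H^1(\R^3)$, supported near $\Omega_j$, with $\norm{\hat\Phi}_{H^1}\leq C\norm{v_0}_B$. For a vertex $x$ let $\Phi_1(x)$ be the mean of $\hat\Phi$ over the ball of radius $\eps$ about $x$. Then $\norm{\nabla\Phi_1}\leq C\norm{v_0}_B$.

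By the cone property of $\Omega_j$, each vertex $x\in\Gamma_j$ is joined, by boundedly many edges of $\Gamma_j$, to a lattice cube contained in $\Omega_j$. Compare both $\tilde\Phi(x)$ and $\Phi_1(x)$ with the mean of $\tilde\Phi=\hat\Phi$ over that cube, and sum over $x$. This gives $\norm{\tilde\Phi-\Phi_1}_{\Gamma_j}\leq C\eps\norm{v_0}_B$. So the function $\Phi_0$ that equals $\tilde\Phi$ on $\Gamma_j$ and $\Phi_1$ elsewhere satisfies \eqref{eq:ext}. \qed

\end{document}
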